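# A short proof of the second-order estimate for general p-Hessian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Qiao's second-order estimate for augmented $p$-Hessian equations on closed manifolds, for $p\in\{2,n-1,n\}$. The main difficulty is a concavity inequality for $\sigma_{n-1}$. We prove it on the whole Gårding cone, with explicit constants and no case distinction, by writing $\sigma_{n-1}$ as a determinant and applying Cauchy–Schwarz to one vector identity. In a separate section we extend the theorem to every $p\ge n/2$.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$. Let $\varphi(\alpha,t)>0$ be smooth on $T^*M\times\mathbb R$. Let $A(\alpha,t)$ be a symmetric bilinear form at the base point of $\alpha$, also smooth in $(\alpha,t)$. For $2\le p\le n$ put
$$f=\sigma_p^{1/p},\qquad \Gamma_p=\{\sigma_1>0,\dots,\sigma_p>0\}.$$
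We study the equation
$$f(\lambda(B))=\varphi(du,u),\qquad B=\nabla^2u+A(du,u),\qquad \lambda(B)\in\Gamma_p. \tag{1}$$

We compute in an orthonormal frame that diagonalizes $B$ at the point in question, with $\lambda_1\ge\dots\ge\lambda_n$. Write $f_i=\partial f/\partial\lambda_i$ and $\mathcal F=\sum f_i$. Superscripts on $A$ and $\varphi$ denote derivatives in $\alpha$, and the index $l$ is summed. The hypotheses are as follows.

**Weak MTW condition.** $D_\alpha^2[A(\alpha,t)(v,v)](\beta,\beta)\le0$ whenever $\beta(v)=0$.

**Pseudo-subsolution condition** on $\underline u\in C^2(M)$. For each $K$ there are $\delta>0$ and $C_0\ge0$ such that every solution with $\max|u|+\max|du|\le K$ satisfies, with $w=\underline u-u$,
$$\sum_i f_i\,(w_{ii}+A_{ii}^lw_l)\ge\delta\mathcal F-C_0\min_i f_i-C_0. \tag{2}$$

**Theorem 1** (Qiao [Q, Theorem 1.4]). *Let $p\in\{2,n-1,n\}$ and assume these two conditions. Every solution $u\in C^4(M)$ of (1) satisfies $\max|\nabla^2u|\le C$, where $C$ depends only on $M,g,n,p,A,\varphi,\underline u$, $\max|u|$ and $\max|du|$.*

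### Previous work

The difficulty is that $\varphi$ need not be convex in $du$. For the Euclidean and hypersurface versions of the problem, the case $p=2$ is due to Guan–Ren–Wang [GRW], with a simpler proof by Spruck–Xiao [SX]. The cases $p=n-1$ and $p=n-2$ are due to Ren–Wang [RW1, RW2]. The later proofs known to me that cover $p=n-1$ all split the cone into two regions.

- Lu–Tsai [LT] give the simplest one. They use a determinant and signature computation when $\lambda_n$ is very negative, and Lu's theorem on semiconvex solutions [L] otherwise. See also Tu [T].
- Qiao [Q] combines a version of the Lu–Tsai computation with the semiconvex concavity inequality of Zhang [Z] and Chen–Tu–Xiang [CTX].
- Yan [Yan] obtains the widest known range, $p\ge n/2$. He uses an optimal constrained concavity estimate in one region and Gårding-root coordinates in the other.
- Yang [Yang] independently treats $p>n/2$. He uses fractional-linear transformations of hyperbolic polynomials in one region and Zhang's inequality in the other.

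### What is new

Sections 2 and 3 contain the entire proof of Theorem 1. The new ingredient is Lemma 2, whose half-page proof replaces the arguments in both regions. It needs no semiconvex theory and no largeness assumption on $\lambda_1$.

The maximum principle computation follows the usual pattern [CW, G, Sz, Q]. Since Lemma 2 has no loss in its leading coefficient, we can use one test function with linear lower-order terms for all three values of $p$. We never differentiate an eigenvalue.

The last two sections are complements. Section 4 extends Theorem 1 to $p\ge n/2$, with an elementary proof of the required inequality of Yan's type. Section 5 records proofs of the lower-order estimates of [Q], so that its $C^{2,\gamma}$ theorem also follows. The range $3\le p<n/2$ is not treated.

### Standard facts

We use the following classical properties of $\sigma_p$; see [CNS, HS, HMW]. The notation $(\lambda|i)$ means that the $i$-th entry is deleted.

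The function $f$ is concave on $\Gamma_p$. Increasing entries preserves $\Gamma_k$, and deleting an entry maps $\Gamma_k$ into $\Gamma_{k-1}$. For ordered $\lambda\in\Gamma_p$,
$$0<f_1\le\dots\le f_n,\qquad \mathcal F\ge1,\qquad f_1\lambda_1\ge \frac fn,\qquad \lambda_n>-\frac{n-p}{p}\lambda_1. \tag{3}$$

For a function $h$, we write $h'(\xi)$ and $h''(\xi)$ for its first and second derivatives in the direction $\xi$. If $F(B)=f(\lambda(B))$, with $B$ diagonal, and $H$ is symmetric, then
$$-F''(H)=-f''(H_{11},\dots,H_{nn})+\sum_{i\ne j}c_{ij}H_{ij}^2. \tag{4}$$
Here $c_{ij}=\frac1p\sigma_p^{1/p-1}\sigma_{p-2}(\lambda|ij)\ge0$, and $c_{ij}(\lambda_i-\lambda_j)=f_j-f_i$.

## 2. The concavity inequality

**Lemma 2.** *Let $p\in\{n-1,n\}$, and let $\lambda\in\Gamma_p$ have largest entry $\lambda_1$. Put $h=\log\sigma_p$, $h_i=\partial h/\partial\lambda_i$ and $D_j=(1+\frac1n)\lambda_1-\lambda_j$. Then for all $\xi\in\mathbb R^n$,*
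$$\frac{h_1\xi_1^2}{\lambda_1}\le-h''(\xi)+2h'(\xi)^2+2\sum_{j>1}\frac{h_j\xi_j^2}{D_j}. \tag{5}$$

*Proof.* For $p=n$ this is immediate, since $h_1=1/\lambda_1$ and $-h''(\xi)=\sum\xi_i^2/\lambda_i^2$.

Let $p=n-1$. We use the known determinantal representation of $\sigma_{n-1}$ (see [S, B]). Let $\nu_2,\dots,\nu_n$ be the standard basis of $\mathbb R^p$, and let $\nu_1=-\sum_{j>1}\nu_j$. By Cauchy–Binet, the matrix $P(\lambda)=\sum\lambda_i\nu_i\nu_i^T$ has determinant $\sigma_p(\lambda)$. It is positive definite, because $P(\lambda+t\mathbf 1)$ is nonsingular for $t\ge0$ and positive definite for large $t$.

Set $v_i=P(\lambda)^{-1/2}\nu_i$ and $X=\sum\xi_iv_iv_i^T$. Then
$$\sum v_i=0,\qquad \sum\lambda_iv_iv_i^T=I,\qquad \sigma_p(\lambda+t\xi)=\sigma_p(\lambda)\det(I+tX).$$
Hence $h_i=|v_i|^2$, and
$$E:=-h''(\xi)+2h'(\xi)^2=\operatorname{tr}X^2+2(\operatorname{tr}X)^2.$$
The eigenvalues $x_1,\dots,x_p$ of $X$, in any order, satisfy
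$$(2p+1)x_1=(2p-1)x_1-2(x_2+\dots+x_p)+2\operatorname{tr}X.$$
Cauchy–Schwarz gives $(2p+1)^2x_1^2\le(4p^2-1)E$. Thus $\|X\|_{\rm op}^2\le\theta E$, where $\theta=\frac{2p-1}{2p+1}>\frac12$.

Choose $z\in\mathbb R^p$ with $\langle v_j,z\rangle=-1/p$ for all $j>1$. Then $\langle v_1,z\rangle=1$, so
$$\boxed{\ \xi_1v_1=Xz+\frac1p\sum_{j>1}\xi_jv_j\ }\qquad\text{and}\qquad |z|^2=\lambda_1+\frac1{p^2}\sum_{j>1}\lambda_j.$$
Taking norms and applying Cauchy–Schwarz,
$$h_1\xi_1^2\le\Big(\sqrt{\theta E}\,|z|+\frac1p\sum_{j>1}\sqrt{h_j}\,|\xi_j|\Big)^2\le\Big(\theta|z|^2+\sum_{j>1}\frac{D_j}{2p^2}\Big)\Big(E+2\sum_{j>1}\frac{h_j\xi_j^2}{D_j}\Big).$$
The first factor on the right is linear in $\lambda$, and each $\lambda_j$ with $j>1$ has coefficient $(\theta-\frac12)/p^2>0$. Replacing each $\lambda_j$ by $\lambda_1$ bounds this factor by
$$\lambda_1\Big(\theta\,\frac{p+1}p+\frac1{2pn}\Big)=\lambda_1\Big(1-\frac1{p(2p+1)}+\frac1{p(2p+2)}\Big)<\lambda_1.\qquad\square$$

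Since $f=e^{h/p}$, multiplying (5) by $f/p$ gives
$$\frac{f_1\xi_1^2}{\lambda_1}\le-f''(\xi)+(2p+1)\frac{f'(\xi)^2}{f}+2\sum_{j>1}\frac{f_j\xi_j^2}{D_j}. \tag{6}$$

## 3. Proof of Theorem 1

Let $a,b>0$ be constants to be chosen, and let $x_0$ be a maximum point of
$$\Phi=\log\lambda_1+\frac a2|du|^2+bw,\qquad w=\underline u-u.$$
Since $|\lambda_i|\le n\lambda_1$, it suffices to bound $\lambda_1(x_0)$. We work at $x_0$ and assume $\lambda_1\ge1$.

The constants in $C$ and $O(\cdot)$ depend only on the data in Theorem 1. In particular, they do not depend on $a$, $b$, or the parameter $\varepsilon$ below. Additional subscripts on $u$, $w$ and $B$ denote covariant derivatives. Put
$$\mathcal G=\sum f_i\lambda_i^2,\qquad \xi_i=B_{ii1},\qquad \eta_i=B_{11i}/\lambda_1.$$
The linearized operator is
$$L=\sum_i f_i\nabla_i\nabla_i+Y^l\nabla_l,\qquad Y^l=\sum_if_iA_{ii}^l-\varphi^l=O(\mathcal F).$$
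Steps 1–3 are valid for every $2\le p\le n$.

**Step 1. Differentiating the equation.** We have $u_{ij}=\lambda_i\delta_{ij}+O(1)$. The chain rule therefore gives
$$B_{ijk}=u_{ijk}+A_{ij}^lu_{lk}+O(1),\qquad B_{iikk}=u_{iikk}+A_{ii}^lu_{lkk}+A_{ii}^{kk}\lambda_k^2+O(\lambda_1), \tag{7}$$
and the derivatives of $\varphi(du,u)$ expand like those of $A(du,u)$. By the Ricci identities, $u_{ijk}$ is symmetric up to $O(1)$, and $u_{iikk}=u_{kkii}+O(\lambda_1)$. In particular,
$$B_{1jj}=\xi_j+O(\lambda_1),\qquad B_{1j1}=\lambda_1\eta_j+O(\lambda_1). \tag{8}$$

Differentiating (1) once gives $f'(\xi)=O(\lambda_1)$ and
$$Lu_k:=\sum_if_iu_{kii}+Y^lu_{kl}=O(\mathcal F).$$
Consequently
$$L\big(\tfrac12|du|^2\big)=\sum_{i,k}f_iu_{ki}^2+\sum_ku_kLu_k\ge\tfrac12\mathcal G-C\mathcal F. \tag{9}$$

Differentiating (1) twice in the direction $e_1$ gives
$$\sum_if_iu_{ii11}+Y^lu_{l11}=-F''(\nabla_1B)-\sum_if_iA_{ii}^{11}\lambda_1^2+O(\lambda_1\mathcal F+\lambda_1^2).$$
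On the other hand, (7) gives
$$LB_{11}=\sum_if_iu_{11ii}+Y^lu_{11l}+A_{11}^lLu_l+\sum_if_iA_{11}^{ii}\lambda_i^2+O(\lambda_1\mathcal F).$$
Commuting derivatives and combining the two identities,
$$LB_{11}=-F''(\nabla_1B)+\sum_if_i\big(A_{11}^{ii}\lambda_i^2-A_{ii}^{11}\lambda_1^2\big)+O(\lambda_1\mathcal F+\lambda_1^2).$$
The term $i=1$ in the sum vanishes. For $i>1$, the weak MTW condition gives $A_{ii}^{11}\le0$. Using (4), we conclude that
$$LB_{11}\ge-f''(\xi)+2\sum_{j>1}c_{1j}B_{1j1}^2-C(\mathcal G+\lambda_1\mathcal F+\lambda_1^2). \tag{10}$$

**Step 2. A $C^2$ lower support for $\lambda_1$.** Fix $0<\varepsilon\le\frac13$; for Theorem 1 we will take $\varepsilon=1/n$. Set
$$D_j=(1+\varepsilon)\lambda_1-\lambda_j,\qquad d_j=D_j-\tfrac12\varepsilon\lambda_1>\lambda_1-\lambda_j.$$
Choose a smooth unit vector field $V$ near $x_0$ such that, at $x_0$,
$$V=e_1,\qquad \nabla_iV=\sum_{j>1}\frac{B_{1ji}}{d_j}\,e_j.$$
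The function $\ell=B(V,V)$ satisfies $\ell\le\lambda_1$, with equality at $x_0$. Since $\langle\nabla_i\nabla_iV,V\rangle=-|\nabla_iV|^2$, we have $\ell_i=B_{11i}$ and
$$\ell_{ii}=B_{11ii}+\sum_{j>1}\Big(\frac4{d_j}-\frac{2(\lambda_1-\lambda_j)}{d_j^2}\Big)B_{1ji}^2\ge B_{11ii}+2\sum_{j>1}\frac{B_{1ji}^2}{d_j}.$$
Multiply by $f_i$ and sum, keeping only the squares with $i=1$ or $i=j$. Since $c_{1j}+f_1/d_j\ge f_j/d_j$, inequality (10) yields
$$L\ell\ge-f''(\xi)+2\sum_{j>1}\frac{f_j}{d_j}\big(B_{1jj}^2+B_{1j1}^2\big)-C(\mathcal G+\lambda_1\mathcal F+\lambda_1^2).$$
By Cauchy–Schwarz, $(s+O(\lambda_1))^2/d_j\ge s^2/D_j-C\lambda_1/\varepsilon$ for every real $s$. Inserting (8), we obtain
$$L\log\ell\ge T-C\Big(\frac{\mathcal G}{\lambda_1}+\frac{\mathcal F}{\varepsilon}+\lambda_1\Big), \tag{11}$$
where $T$ collects the third-order terms:
$$T=\frac1{\lambda_1}\Big[-f''(\xi)+2\sum_{j>1}\frac{f_j\xi_j^2}{D_j}-\frac{f_1\xi_1^2}{\lambda_1}\Big]+\sum_{j>1}\Big(\frac{2\lambda_1}{D_j}-1\Big)f_j\eta_j^2. \tag{12}$$
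The $j$-th term of the last sum is nonnegative whenever $\lambda_j\ge-\lambda_1/2$.

**Step 3. The maximum principle.** The function $\log\ell+\frac a2|du|^2+bw$ has a local maximum at $x_0$. By (2) and $f_1\le\mathcal G/\lambda_1$, we have $Lw\ge\delta\mathcal F-C\mathcal G/\lambda_1-C$. With (9) and (11), this gives
$$0\ge T+\Big(\frac a2-\frac{C(1+b)}{\lambda_1}\Big)\mathcal G+\Big(b\delta-Ca-\frac C\varepsilon\Big)\mathcal F-C\lambda_1-Cb.$$
The vanishing of the gradient gives $|\eta_i|\le Ca|\lambda_i|+C(a+b)$.

From now on, take $b$ large in terms of $a$ and $\varepsilon$, and suppose that $\lambda_1$ is large in terms of $a$ and $b$. Then
$$0\ge T+\frac a4\mathcal G+\frac{b\delta}2\mathcal F-C\lambda_1, \tag{13}$$
$$\sum_{|\lambda_i|\ge\lambda_1/2}f_i\eta_i^2\le Ca^2\mathcal G. \tag{14}$$

**Step 4. Choice of constants.** Take $\varepsilon=1/n$.

*Suppose $p\in\{n-1,n\}$.* By (3), every $\lambda_j$ exceeds $-\lambda_1/2$. Thus (6) and (12) give
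$$T\ge-(2p+1)\frac{f'(\xi)^2}{\varphi\lambda_1}\ge-C\lambda_1.$$
Also $\mathcal G\ge f_1\lambda_1^2\ge\varphi\lambda_1/n$. This contradicts (13) if $a$ is chosen large enough.

*Suppose $p=2$.* Concavity of $f$, the identity $\xi_1=\lambda_1\eta_1$, and (14) give
$$T\ge-\sum_{|\lambda_i|\ge\lambda_1/2}f_i\eta_i^2\ge-Ca^2\mathcal G.$$
Choose $a$ so small that $Ca^2\le a/4$. Since $\sigma_1>\lambda_1$ on $\Gamma_2$, we have $\mathcal F=(n-1)\sigma_1/(2\varphi)\ge\lambda_1/\varphi$. This contradicts (13) if $b$ is chosen large enough.

In both cases $a$ and $b$ depend only on the data, and $\lambda_1(x_0)$ is bounded in terms of them. This proves Theorem 1. $\square$

## 4. Complement: every $p\ge n/2$

**Theorem 3.** *Theorem 1 holds for every $p$ with $n/2\le p\le n$.*

We replace the determinant by a minimum principle for $q_k=\sigma_k/\sigma_{k-1}$. It comes from the recursion of Marcus–Lopes [ML], which also underlies Brändén's representation of $\Gamma_k$ [B]. The next lemma is a concavity statement after a fractional-linear change of variables, and is related in that respect to Yang's method.

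**Lemma 4.** *Let $1\le k\le m$, $q=q_k$ and $x\in\Gamma_{k-1}\subset\mathbb R^m$, where $\Gamma_0=\mathbb R^m$. Suppose $y_i>x_i$ for all $i$, and let $R>0$ satisfy $R\ge q(y)-q(x)$. Then, at $x$, for every $\zeta\in\mathbb R^m$,*
$$-q''(\zeta)+2\sum_i\frac{\partial_iq\;\zeta_i^2}{y_i-x_i}\ge\frac{2q'(\zeta)^2}{R}.$$

*Proof.* We claim that there are a finite-dimensional space $Z$, a linear functional $\omega$ on $Z$, and positive semidefinite symmetric forms $N_1,\dots,N_m$ such that
$$q_k(x)=\min_{\omega(z)=1}N_x(z,z)\quad\text{for all }x\in\Gamma_{k-1},\qquad N_x=\sum x_iN_i. \tag{15}$$
For $k=1$, take $Z=\mathbb R$, $\omega(z)=z$ and $N_i(z,z)=z^2$.

For $k>1$, put $r_i=q_{k-1}(x|i)$. Then $x_i+r_i=\sigma_{k-1}(x)/\sigma_{k-2}(x|i)>0$, and Euler's identity gives
$$kq_k(x)=\sum_i\frac{x_ir_i}{x_i+r_i}=\sum_i\min_{s\in\mathbb R}\big[(1-s)^2x_i+s^2r_i\big].$$
By induction, $s^2r_i$ is the minimum of $N_{(x|i)}(z,z)$ on $\{\omega=s\}$. This includes $s=0$, since a quadratic form bounded below on $\{\omega=1\}$ is nonnegative on $\ker\omega$. Hence $kq_k(x)$ is the minimum of
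$$\sum_i\big[x_i(z_0-\omega(z_i))^2+N_{(x|i)}(z_i,z_i)\big]$$
over $(z_0,z_1,\dots,z_m)\in\mathbb R\times Z^m$ with $z_0=1$. This proves (15). It also shows that $q_k$ is concave and nondecreasing in each variable.

Let $z$ and $\tilde z$ be minimizers at $x$ and $y$, and put $v=\tilde z-z$. Minimality gives $N_x(z,v)=0$. For fixed $t$ and small $s$,
$$q(x+s\zeta)\le N_{x+s\zeta}(z+stv,z+stv),$$
with equality at $s=0$. Comparing derivatives at $s=0$ gives $\partial_iq=N_i(z,z)$ and
$$\tfrac12q''(\zeta)\le2tN_\zeta(z,\tilde z)-2tq'(\zeta)+t^2\big(N_x(\tilde z,\tilde z)-q(x)\big).$$
Since each $N_i$ is positive semidefinite,
$$2tN_\zeta(z,\tilde z)\le\sum_i\frac{\partial_iq\;\zeta_i^2}{y_i-x_i}+t^2N_{y-x}(\tilde z,\tilde z).$$
The total coefficient of $t^2$ is now $q(y)-q(x)\le R$. Taking $t=q'(\zeta)/R$ finishes the proof. $\square$

The following is a variant of [Yan, Theorem 1.1]. As in [Z], we split off the factor $q_p$ from $\sigma_p$.

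**Lemma 5.** *Let $2\le p<n\le2p$ and $0<\varepsilon\le\frac13$. Put $h=\log\sigma_p$ and $D_j=(1+\varepsilon)\lambda_1-\lambda_j$. There is $\kappa=\kappa(n,\varepsilon)>0$ such that, for ordered $\lambda\in\Gamma_p$ with $\sigma_p\le\kappa\lambda_1^p$ and all $\xi\in\mathbb R^n$,*
$$(1-3\varepsilon)\frac{h_1\xi_1^2}{\lambda_1}\le-h''(\xi)+2\sum_{j>1}\frac{h_j\xi_j^2}{D_j}. \tag{16}$$

*Proof.* Put $\mu=(\lambda|1)$, $Q=q_p(\lambda)$ and $r=q_{p-1}(\mu)$. Subscripts on $Q$ and $r$ now denote derivatives in $\lambda$. We have
$$\sigma_p(\lambda)=Q\,(\lambda_1+r)\,\sigma_{p-2}(\mu)=(\lambda_1+q_p(\mu))\,r\,\sigma_{p-2}(\mu). \tag{17}$$
All factors are positive, log-concave and nondecreasing in each variable. Newton's inequalities give $q_1>\dots>q_k$ on $\Gamma_{k-1}$. Therefore
$$Q<r,\qquad Q^p\le\sigma_p,\qquad r^{p-1}\le\sigma_{p-1}(\mu)=\sigma_ph_1.$$
By scaling, assume $\lambda_1=1$ at the given point. Then (17) gives
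$$Q_1/Q\ge h_1-1,\qquad h_j\ge Q_j/Q,\qquad h_j\ge r_j/r\quad(j>1).$$

*The factor $Q$.* The vector $x=(\mu,-Q)\in\mathbb R^n$ lies in $\Gamma_{p-1}$, because
$$\sigma_k(x)=\sigma_{k-1}(\mu)(q_k(\mu)-Q)>0\qquad(1\le k\le p-1).$$
Since $\sigma_p(\lambda,-Q)=0$, we have $q_p(x)=-\lambda_1$ identically in $\lambda$. Differentiate this identity, and set $\zeta=(\xi_2,\dots,\xi_n,-Q'(\xi))$. We find $Q_1>0$ and, at $x$,
$$\nabla q_p=\frac{(Q_2,\dots,Q_n,1)}{Q_1},\qquad q_p'(\zeta)=-\xi_1,\qquad q_p''(\zeta)=\frac{Q''(\xi)}{Q_1}.$$
Take $y=(1+2\varepsilon,\dots,1+2\varepsilon,Q)$. If $\kappa\le(2\varepsilon)^p$, then
$$q_p(y)\le(1+2\varepsilon)\frac{n-p}p+Q\le1+4\varepsilon.$$
Apply Lemma 4 with $R=2+4\varepsilon$ and multiply by $Q_1/Q$. The last coordinate contributes $Q'(\xi)^2/Q^2$, so
$$-(\log Q)''(\xi)+2\sum_{j>1}\frac{h_j\xi_j^2}{D_j+\varepsilon}\ge\frac{Q_1\,\xi_1^2}{Q(1+2\varepsilon)}\ge(1-2\varepsilon)(h_1-1)\xi_1^2. \tag{18}$$

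*The factor $\lambda_1+r$.* Concavity of $r$ gives
$$-(\log(\lambda_1+r))''(\xi)\ge\frac{(\xi_1+r'(\xi))^2}{(1+r)^2}.$$
Since $0\le r_j\le\sigma_{p-2}(\lambda|1j)/\sigma_{p-2}(\mu)$, we have $\sum_{j>1} r_j\le n$. Hence
$$r'(\xi)^2\le n\sum_{j>1}r_j\xi_j^2\le nr\sum_{j>1}h_j\xi_j^2.$$

By (3), $D_j+\varepsilon<3$, so $2/D_j-2/(D_j+\varepsilon)\ge\varepsilon/5$. Adding these estimates to (18) and using Cauchy–Schwarz, the right side of (16) is at least
$$\begin{aligned}&(1-2\varepsilon)(h_1-1)\xi_1^2+\frac{(\xi_1+r'(\xi))^2}{(1+r)^2}+\frac{\varepsilon\, r'(\xi)^2}{5nr}\\&\qquad\ge\Big[(1-2\varepsilon)(h_1-1)+\frac1{(1+r)^2+5nr/\varepsilon}\Big]\xi_1^2.\end{aligned}$$
If $h_1\ge1/\varepsilon$, the first term in the bracket is at least $(1-3\varepsilon)h_1$. Otherwise $r^{p-1}\le\kappa/\varepsilon$, and for small $\kappa$ the fraction in the bracket is at least $1-2\varepsilon$. In both cases (16) follows. $\square$

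*Proof of Theorem 3.* We may assume $p<n$. Use Steps 1–3 of Section 3. For $\lambda_1$ large in terms of $\varepsilon$, Lemma 5 gives (6) with the left side multiplied by $1-3\varepsilon$ and with $D_j$ as in Step 2. Also $\lambda_j>-\lambda_1$, so $2\lambda_1/D_j-1\ge-\varepsilon$. By (12) and (14),
$$T\ge-C\lambda_1-3\varepsilon\sum_{|\lambda_i|\ge\lambda_1/2}f_i\eta_i^2\ge-C\lambda_1-C\varepsilon a^2\mathcal G.$$
Choose $a$ large, then $\varepsilon$ so small that $C\varepsilon a^2\le a/8$, and then $b$. Since $\mathcal G\ge\varphi\lambda_1/n$, this contradicts (13). $\square$

## 5. Complement: the lower-order estimates

For completeness we prove [Q, Theorems 1.5 and 1.6], for $2\le p\le n$. No novelty is claimed here: the arguments are those of [Sz], [CW] and [Q], in condensed form.

**Proposition 6.** *Let $u\in C^2$ solve (1), and put $v=u-\underline u$. Assume the pseudo-supersolution condition: for fixed $\delta>0$ and $C$,*
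$$\det\nolimits_g(\nabla^2v+\delta g)\le C\quad\text{wherever } |dv|\le\delta\text{ and }\nabla^2v+\delta g\ge0.$$
*If $\operatorname{tr}A\le C(1+|\alpha|)$, then $\operatorname{osc}u$ is bounded independently of $u$. When $\max u=0$ or $\max v=0$, it suffices that $\operatorname{tr}A\le C(1+|\alpha|+|t|)$.*

*Proof.* Since $\operatorname{tr}B>0$, the function $U=1+\max u-u$ satisfies $\Delta U\le C(|dU|+U)$ and $\min U=1$. The weak Harnack inequality [GT, Theorem 8.18] gives $\int_{B_{2\rho}}U\le C\inf_{B_\rho}U$ on coordinate balls of a fixed small radius $\rho$. Chaining finitely many balls gives $\int_MU\le C$.

Take such a ball centred at a minimum point of $v$, and set $W=v+\varepsilon|x|^2$. For $|y|\le\varepsilon\rho/2$, the function $W-y\cdot x$ attains its minimum in the interior. Let $S$ be the set of these minimum points. On $S$,
$$v\le\min v+C\varepsilon,\qquad |dv|\le C\varepsilon,\qquad 0\le D^2W\le\nabla^2v+C\varepsilon g.$$
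For a fixed small $\varepsilon$, the hypothesis gives $\det D^2W\le C$ on $S$. Since $DW(S)$ contains a ball of radius $\varepsilon\rho/2$, the area formula gives $|S|\ge1/C$. But $U\ge\operatorname{osc}u-C$ on $S$, so the integral bound gives the result. $\square$

For the gradient estimate put
$$\rho=|\alpha|,\quad R=(\rho^2/\varphi)^{p-1},\quad \mathcal D_1=\langle\alpha,\nabla_x\rangle+\rho^2\partial_t,\quad \mathcal D_2=\alpha\cdot\partial_\alpha-1,$$
where $\nabla_x$ is the horizontal covariant derivative. We assume the following as $\rho\to\infty$, uniformly for bounded $t$ and orthonormal $e,e'$:
$$\begin{gathered}A(e,e)\le o(\rho^2),\quad A(e,e')=o(\rho^2),\quad \mathcal D_1A(e,e)\le o(\rho^4),\quad \mathcal D_2A(e,e)\ge-C\rho^2,\\ \mathcal D_1\varphi\ge-o(\rho^4)(1+R),\qquad \mathcal D_2\varphi\le C\rho^2+o(\rho^2)R.\end{gathered} \tag{19}$$
The hypotheses of [Q, Theorem 1.6] give (19), because the integrals occurring there satisfy
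$$\int_0^1s\,D^2\psi(s\alpha)(\alpha,\alpha)\,ds=\mathcal D_2\psi(\alpha)+\psi(0).$$

**Proposition 7.** *Under (19), every $C^3$ solution of (1) has $|du|$ bounded in terms of $M,g,n,p,A,\varphi$ and $\max|u|$. For $p=n$, it suffices that $A\le C(1+\rho^2)g$ for bounded $t$.*

*Proof.* Let $\chi$ be positive and decreasing on the range of $u$, and let $\Lambda=\max|du|^2/(2\chi(u))$. Work at a maximum point, where it suffices to bound $\rho=|du|$. With $s=-\Lambda\chi'(u)$, the critical point equation reads
$$(\lambda_i+s)u_i=\sum_kA_{ki}u_k. \tag{20}$$

If $p=n$, take $\chi=e^{-Kt}$, so that $s=K\rho^2/2$. Multiplying (20) by $u_i$ and summing gives $K\rho^4/2\le C\rho^2(1+\rho^2)$. This bounds $\rho$ when $K$ is large.

If $p<n$, take $\chi=e^{K(1+\max|u|)}-e^{Kt}$, so that $s\ge c_K\rho^2$. Suppose $\rho$ is large, and choose $i$ with $|u_i|$ maximal. By (19) and (20), $\lambda_i\le-s/2$. Hence $\sigma_{p-1}(\lambda|i)\ge\sigma_{p-1}(\lambda)$, and so $f_i\ge\mathcal F/n$.

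Moreover, $\sigma_p>0$ gives $|\lambda_i|<q_p(\lambda|i)$. Newton's inequalities then give $\sigma_{p-1}(\lambda|i)\ge|\lambda_i|^{p-1}$, so $1+R\le C_K\mathcal F$. Using (1), its first derivative, and (19),
$$Lu=\sum_jf_j\mathcal D_2A_{jj}-\mathcal D_2\varphi\ge-(C+o(1))\rho^2\mathcal F,$$
$$\sum_ku_kLu_k=\mathcal D_1\varphi-\sum_jf_j\mathcal D_1A_{jj}+O(\rho^2\mathcal F)\ge-o(\rho^4)\mathcal F,$$
with $C$ independent of $K$. Therefore
$$0\ge L\big(\tfrac12|du|^2-\Lambda\chi(u)\big)\ge s\rho^2\mathcal F\Big(\frac K{n^2}-C-o(1)\Big)-o(\rho^4)\mathcal F.$$
With $K=n^2(C+1)$, this is impossible for large $\rho$. $\square$

Under the combined hypotheses and the normalization $\max(u-\underline u)=0$, Propositions 6 and 7 and Theorems 1 and 3 bound $\|u\|_{C^2}$. Equation (1) is then uniformly elliptic and concave in $\nabla^2u$, so the Evans–Krylov theorem [GT, §17.4] gives a $C^{2,\gamma}$ bound. This recovers [Q, Theorem 1.7] and extends it to all $p\ge n/2$.

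## References

[B] P. Brändén, *Hyperbolicity cones of elementary symmetric polynomials are spectrahedral*, Optim. Lett. 8 (2014).

[CNS] L. Caffarelli, L. Nirenberg, J. Spruck, *The Dirichlet problem for nonlinear second order elliptic equations, III*, Acta Math. 155 (1985).

[CTX] X. Chen, Q. Tu, N. Xiang, *Second order estimates for χ-semi convex solutions of Hessian equations on Hermitian manifolds*, arXiv:2501.01017.

[CW] K.-S. Chou, X.-J. Wang, *A variational theory of the Hessian equation*, Comm. Pure Appl. Math. 54 (2001).

[G] B. Guan, *Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds*, Duke Math. J. 163 (2014).

[GRW] P. Guan, C. Ren, Z. Wang, *Global C²-estimates for convex solutions of curvature equations*, Comm. Pure Appl. Math. 68 (2015).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

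[HMW] Z. Hou, X.-N. Ma, D. Wu, *A second order estimate for complex Hessian equations on a compact Kähler manifold*, Math. Res. Lett. 17 (2010).

[HS] G. Huisken, C. Sinestrari, *Convexity estimates for mean curvature flow and singularities of mean convex surfaces*, Acta Math. 183 (1999).

[L] S. Lu, *Curvature estimates for semi-convex solutions of Hessian equations in hyperbolic space*, Calc. Var. PDE 62 (2023).

[LT] S. Lu, Y.-L. Tsai, *A simple proof of curvature estimates for the n−1 Hessian equation*, arXiv:2412.00576.

[ML] M. Marcus, L. Lopes, *Inequalities for symmetric functions and Hermitian matrices*, Canad. J. Math. 9 (1957).

[Q] Y. Qiao, *C² estimates for general p-Hessian equations on closed Riemannian manifolds*, arXiv:2508.10773.

[RW1] C. Ren, Z. Wang, *On the curvature estimates for Hessian equations*, Amer. J. Math. 141 (2019).

[RW2] C. Ren, Z. Wang, *The global curvature estimate for the n−2 Hessian equation*, arXiv:2002.08702.

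[S] R. Sanyal, *On the derivative cones of polyhedral cones*, Adv. Geom. 13 (2013).

[SX] J. Spruck, L. Xiao, *A note on starshaped compact hypersurfaces with prescribed scalar curvature in space forms*, Rev. Mat. Iberoam. 33 (2017).

[Sz] G. Székelyhidi, *Fully non-linear elliptic equations on compact Hermitian manifolds*, J. Differential Geom. 109 (2018).

[T] Q. Tu, *Pogorelov type estimates for (n−1)-Hessian equations and related rigidity theorems*, arXiv:2405.02939.

[Yan] J. Yan, *Global curvature estimates for σ_k curvature equations with k ≥ n/2*, arXiv:2608.25665.

[Yang] F. Yang, *Global curvature estimates for k-convex hypersurfaces*, arXiv:2609.15858.

[Z] R. Zhang, *C² estimates for k-Hessian equations and a rigidity theorem*, arXiv:2408.10781.
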